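\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\UNI}{\mathrm{UNI}}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{mechanism}{Mechanism}

\title{A Short Proof of Instance-Optimality in\\ Budget-Feasible Mechanism Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubinstein and Zhao (2023) showed that when sellers are small, one truthful budget-feasible mechanism obtains a $1-o(1)$ fraction of the utility of every uniform mechanism on every instance. We give a short, self-contained proof. As in their work, each half of a random partition of the market sets the prices for the other half. Our change is to compute these prices as if there were one more seller, a \emph{phantom} who accepts every offer. The money reserved for the phantom covers the sampling error, and a correlation inequality shows that reserving it costs little. The proof needs no greedy exchange argument, truncation of allocation rules, or discretization. It also gives an explicit error bound and applies directly to indivisible items.
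\end{abstract}

\section{Introduction}
In budget-feasible mechanism design, introduced by Singer~\cite{Sin10}, a buyer with budget $B$ procures items from sellers whose costs are private. A typical buyer is an employer on a crowdsourcing platform, where any one worker's cost is a tiny part of the budget. Under this \emph{small-bidder assumption}, Anari, Goel, and Nikzad~\cite{AGN18} obtained a $1-1/e$ fraction of the optimal knapsack utility, and showed that this is best possible in the worst case.

Rubinstein and Zhao~\cite{RZ23} went beyond the worst case. They gave a mechanism that competes, instance by instance, with all \emph{uniform} mechanisms, which apply the same allocation rule to every seller. This class contains the idealized versions of the mechanism of~\cite{AGN18} and of the clock auction of Ensthaler and Giebe~\cite{EG14}. It is richer than the class of single prices, as the following variant of examples in~\cite{BKS13,RZ23} shows.

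\begin{example}
All items have utility $1$. There are $m$ sellers of cost $0$ and $2m$ sellers of cost $1$, and $B=m$. A single affordable price obtains utility $m$. Offering price $1$ with probability $1/3$, and price $0$ otherwise, spends $m$ and obtains $5m/3$ in expectation.
\end{example}

The proof in~\cite{RZ23} first finds the best uniform rule by a greedy procedure, which is analyzed by an exchange argument. It then learns this rule from a random half of the market. To control the noise, it truncates the learned rule, restricts attention to rules whose prices attract enough utility, and takes a union bound over geometric buckets of prices. The final analysis balances six parameters and sets aside several degenerate cases. We know of no later simplification, and so we ask:
\begin{quote}\em
Can the sampling error be handled for all allocation rules at once, by one simple estimate?
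\end{quote}

\subsection{Main result: instance optimality}
We answer this question with a new proof of the main theorem of~\cite{RZ23} (Theorem~1.3 in the arXiv version, made precise in Theorems~3.1 and~3.6 there).

\begin{theorem}[Instance-optimality against uniform mechanisms]\label{thm:main}
Let $\theta>0$ be sufficiently small and let $\epsilon=(\theta\ln(1/\theta))^{1/3}$. There is a polynomial-time, universally truthful, strictly budget-feasible randomized mechanism with the following guarantee. On every instance with additive utility and all costs at most $\theta B$, it obtains a $1-O(\epsilon)$ fraction of the expected utility of every uniform mechanism. This holds with probability $1-O(\epsilon)$, and hence in expectation, for both divisible and indivisible items.
\end{theorem}

The explicit rate, and universal truthfulness for indivisible items, are by-products of the proof.

\subsubsection*{The proof in a nutshell}
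Let $U(p)$ be the total utility of the sellers who accept a price of $p$ per unit of utility. Every uniform rule is matched by a random price $P$, which obtains $\E[U(P)]$ and pays $\E[P\,U(P)]$. Split the market at random into $X$ and $Y$. A random walk with negative drift rarely climbs high, so the two halves satisfy
\[
(1-\epsilon)U_Y(p)\le U_X(p)+a\qquad\text{for all }p,
\]
and vice versa, for a small additive error $a$. We therefore choose the best random price for $X$ while budgeting for the supply $U_X+a$, as if a phantom seller had utility $a$ and cost $0$. This price is automatically affordable on $Y$.

It remains to see that the phantom is cheap. Since $U$ is nondecreasing, $P$ and $U(P)$ are positively correlated. So a random price that obtains utility $V$ within budget $B$ has mean at most $B/V$. The phantom then takes at most an $a/V$ fraction of the budget, and recovering this money costs at most $a$ in utility.

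\paragraph{Earlier ideas}
Our mechanism is a variant of \textsc{Random-Sampling-Greedy}~\cite{RZ23}. From it we keep the advance purchase of the most valuable items, the two halves with separate budgets, and the view of the optimal rule as a price lottery. Price lotteries for procurement also appear in~\cite{BKS13,BH16}, and Lemma~\ref{lem:lottery} is standard. Random sampling auctions go back to Goldberg, Hartline, and Wright~\cite{GHW01}. Random-walk bounds on the balance of a partition are used in~\cite{FFHK05,HH12,DHY15}, and Lemma~\ref{lem:balance} is a weighted bound of this kind. Optimizing against a pessimistic estimate is familiar from, e.g., the dominated empirical distributions of Guo, Huang, and Zhang~\cite{GHZ19}. Our contribution is the phantom constraint and its analysis in Lemma~\ref{lem:phantom}, which allow one additive error bound to serve for all rules.

\subsection{A further result: budget-smoothed analysis}
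Rubinstein and Zhao also prove that their mechanism is optimal among all mechanisms, uniform or not, when an adversary fixes the market and the budget is then drawn at random. Section~\ref{sec:smoothed} derives this optimality for our mechanism by a short averaging argument. We do not revisit their description of the worst markets or their bounds on the optimal ratio.

\section{Preliminaries}
\subsection{Problem setup}
A market $I$ has $n$ sellers. Seller $i$ owns an item of public utility $u_i>0$ and private cost $c_i\ge0$, and we write $\gamma_i=c_i/u_i$. (Items of utility $0$ are ignored.) Given the budget $B>0$ and the reported costs, a mechanism buys a fraction $x_i\in[0,1]$ of each item and makes payments. The buyer's utility is $\sum_i u_ix_i$, and seller $i$'s profit is its payment minus $c_ix_i$. For indivisible items we require $x_i\in\{0,1\}$. The small-bidder assumption is that $c_i\le\theta B$ for all $i$, where $\theta\to0$.

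\paragraph{Truthful mechanisms}
A mechanism is \emph{truthful-in-expectation} if, whatever the others report, a seller's true cost maximizes its expected profit and makes that profit nonnegative. It is \emph{universally truthful} if this holds for every outcome of its random choices. Fix the other reports, and let $f(\gamma)$ be the expected fraction bought from seller $i$ when it reports cost $\gamma u_i$. By Myerson's lemma~\cite{Mye81}, truthfulness-in-expectation implies that $f$ is nonincreasing and that the expected payment is at least $u_iQ_f(\gamma)$, where
\[
Q_f(\gamma)=\gamma f(\gamma)+\int_\gamma^\infty f(z)\,dz .
\]

\paragraph{Budget feasibility}
A mechanism is \emph{strictly budget-feasible} if its payments sum to at most $B$ for all reports and all outcomes of its random choices.

\subsubsection{Further concepts}
\paragraph{Uniform mechanisms}
A truthful-in-expectation, budget-feasible mechanism is \emph{uniform} if, on each instance, the function $f$ above is the same for all sellers. Its expected utility is then at most
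\[
\UNI(I,B)=\sup\Big\{\sum_i u_if(\gamma_i)\ :\ f:[0,\infty)\to[0,1]\text{ nonincreasing},\ \sum_i u_iQ_f(\gamma_i)\le B\Big\}.
\]
We compete with this benchmark. Since $f$ may depend on all the true costs, $\UNI$ also bounds the utility of the complete-information \textsc{Greedy} procedure of~\cite{RZ23}.

\paragraph{Lotteries and offers}
A \emph{lottery} is a nonnegative random variable with finitely many values. Suppose a seller reports cost $\hat c$. If its item is indivisible, \emph{offering} it a lottery $R$ means drawing $R$ independently, and buying the item for $R$ if $R\ge\hat c$. If its item is divisible, we carry out the average of this trade: we buy the fraction $\Pr[R\ge\hat c]$ and pay $\E[R\,\one\{R\ge\hat c\}]$. The seller's profit is $(R-c_i)\one\{R\ge\hat c\}$ or its expectation, respectively. In both cases, reporting $\hat c=c_i$ maximizes the profit and makes it nonnegative.

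\section{Instance-optimality against uniform mechanisms}
For a set $S$ of sellers and a price $p\ge0$, let
\[
U_S(p)=\sum_{i\in S:\ \gamma_i\le p}u_i .
\]
Offering $u_iP$ to every $i\in S$ obtains expected utility $\E[U_S(P)]$ for expected payment $\E[P\,U_S(P)]$. We prove two facts about such lotteries, and then present the mechanism.

\subsection{Uniform rules are lotteries of posted prices}
\begin{lemma}\label{lem:lottery}
For every nonincreasing $f:[0,\infty)\to[0,1]$ there is a lottery $P$ with
\[
\E[U_{[n]}(P)]\ge\sum_iu_if(\gamma_i)\qquad\text{and}\qquad \E[P\,U_{[n]}(P)]\le\sum_iu_iQ_f(\gamma_i).
\]
\end{lemma}
\begin{proof}
Draw $\xi$ uniformly from $(0,1]$. Let $P$ be the largest $\gamma_i$ with $f(\gamma_i)\ge\xi$, or $0$ if there is none. Then $\Pr[P\ge\gamma_i]\ge f(\gamma_i)$, which gives the first inequality. If $P\ge z>0$, then $\xi\le f(P)\le f(z)$. So $\Pr[P\ge z]\le f(z)$ for $z>0$, and
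\[
\E[P\,\one\{P\ge\gamma_i\}]=\gamma_i\Pr[P\ge\gamma_i]+\int_{\gamma_i}^\infty\Pr[P\ge z]\,dz\le Q_f(\gamma_i).
\]
Multiplying by $u_i$ and summing gives the second inequality.
\end{proof}

\subsection{A phantom seller is cheap}
The next lemma says that paying a phantom of utility $h$ loses at most $h$ in utility, and that shrinking the budget loses at most a proportional amount.

\begin{lemma}\label{lem:phantom}
Let $U\ge0$ be nondecreasing, and let $P$ be a lottery with $\E[U(P)]=V$ and $\E[P\,U(P)]\le B$. For all $h\ge0$ and $s\in[0,1]$ there is a lottery $P'$ with
\[
\E[P'(U(P')+h)]\le sB\qquad\text{and}\qquad\E[U(P')]\ge s(V-h).
\]
\end{lemma}
\begin{proof}
If $V=0$, take $P'=0$. Otherwise we use Chebyshev's association inequality: for an independent copy $\tilde P$ of $P$,
\[
0\le\tfrac12\,\E\big[(P-\tilde P)(U(P)-U(\tilde P))\big]=\E[P\,U(P)]-\E[P]\,V,
\]
so $\E[P]\le B/V$. Let $P'$ be a draw of $P$ with probability $q=sV/(V+h)$, and $0$ otherwise. Then $\E[P'(U(P')+h)]\le q(B+hB/V)=sB$, and $\E[U(P')]\ge qV\ge s(V-h)$.
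\end{proof}

\subsection{Approximating the best lottery via random sampling}
Fix $\epsilon\in(0,1/5]$ and an integer $k\ge1$ with $(k+2)\theta\le\epsilon$.

\begin{mechanism}[\textsc{Phantom-Sampling}]\label{mech}\hfill
\begin{enumerate}
\item Let $T$ be the $k$ sellers of highest utility (all sellers if $n\le k$), and offer each of them $\theta B$. Put $W=\sum_{i\in T}u_i$ and $a=\epsilon W$.
\item Split $N=[n]\setminus T$ into $X$ and $Y$ by independent fair coins.
\item For each $S\in\{X,Y\}$, use only the reports of $S$ to compute a lottery $P_S$ that solves
\begin{equation}\label{eq:lp}
\max_P\ \E[U_S(P)]\quad\text{subject to}\quad\E[P(U_S(P)+a)]\le\frac{1-3\epsilon}{2}B .
\end{equation}
\item Visit the sellers $i\in Y$ in order of index. Offer $\min\{u_iP_X,\theta B\}$ to $i$ if the payments to $Y$ so far total at most $(1-\epsilon)B/2$. Then do the same with $X$ and $Y$ exchanged.
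\end{enumerate}
\end{mechanism}

In~\eqref{eq:lp} we may round each price down to a point of $\{0\}\cup\{\gamma_i:i\in S\}$, since this preserves both the objective and feasibility. So~\eqref{eq:lp} is a linear program in at most $n+1$ probabilities, with $P=0$ feasible, and the mechanism runs in polynomial time.

For divisible items, the only probabilistic estimate we need is the following.

\begin{lemma}\label{lem:balance}
With probability at least $1-2e^{-\epsilon^2k}$, for all $p\ge0$,
\begin{equation}\label{eq:balance}
(1-\epsilon)U_X(p)\le U_Y(p)+a\qquad\text{and}\qquad(1-\epsilon)U_Y(p)\le U_X(p)+a .
\end{equation}
\end{lemma}
\begin{proof}
List $N$ in order of increasing $\gamma_i$. Let $Z_i=(1-\epsilon)u_i$ if $i\in X$, and $Z_i=-u_i$ if $i\in Y$. For every $p$, the difference $(1-\epsilon)U_X(p)-U_Y(p)$ is a prefix sum of the $Z_i$. Put $t=\epsilon k/W$. Each $i\in N$ has $u_i\le W/k$, so $tu_i\le\epsilon$. Using $\cosh x\le e^{x^2/2}$,
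\[
\E[e^{tZ_i}]=e^{-\epsilon tu_i/2}\cosh\big((1-\epsilon/2)tu_i\big)\le e^{tu_i(tu_i-\epsilon)/2}\le1 .
\]
Hence $e^{t(Z_1+\dots+Z_j)}$ is a nonnegative supermartingale starting at $1$. Such a process reaches a level $\lambda$ with probability at most $1/\lambda$ (Ville's inequality: stop it on reaching $\lambda$ and apply Markov's inequality). So some prefix sum exceeds $a$ with probability at most $e^{-ta}=e^{-\epsilon^2k}$. The second inequality in~\eqref{eq:balance} is symmetric.
\end{proof}

\begin{theorem}\label{thm:divisible}
Mechanism~\ref{mech} is universally truthful and strictly budget-feasible. If the items are divisible and all costs are at most $\theta B$, then with probability at least $1-2e^{-\epsilon^2k}$ its utility is at least $(1-5\epsilon)\,\UNI(I,B)$.
\end{theorem}
\begin{proof}
A seller's report affects neither whether it receives an offer nor which offer it receives, so the mechanism is universally truthful. No payment exceeds $\theta B$. Hence $T$ is paid at most $k\theta B$, and each half is paid at most $(1-\epsilon)B/2+\theta B$. The total is at most $B$.

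Now fix a partition that satisfies~\eqref{eq:balance}. Let $f$ be any rule that is feasible in the definition of $\UNI$, let $P$ be its lottery from Lemma~\ref{lem:lottery}, and put $V=\E[U_N(P)]$. Then $\E[P\,U_N(P)]\le B$ and $W+V\ge\sum_iu_if(\gamma_i)$. It suffices to show that the mechanism obtains $(1-5\epsilon)(W+V)$.

\paragraph{The learned lotteries are good on their own halves}
Apply Lemma~\ref{lem:phantom} to $U_N$ and $P$, with $h=3a$ and $s=1-4\epsilon$, to get $P'$. For $S\in\{X,Y\}$, \eqref{eq:balance} gives $(2-\epsilon)U_S\le U_N+a$, and so $(2-\epsilon)(U_S+a)\le U_N+3a$. Therefore
\[
\E[P'(U_S(P')+a)]\le\frac{1-4\epsilon}{2-\epsilon}B\le\frac{1-3\epsilon}{2}B .
\]
Thus $P'$ is feasible in~\eqref{eq:lp} for both halves, and
\begin{equation}\label{eq:own}
\E[U_X(P_X)]+\E[U_Y(P_Y)]\ge\E[U_N(P')]\ge(1-4\epsilon)(V-3a).
\end{equation}

\paragraph{They are affordable on the opposite halves}
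Since $c_i\le\theta B$, the cap in Step~4 never changes whether an offer is accepted, and it can only lower the payment. By~\eqref{eq:balance} and~\eqref{eq:lp}, making the offers to all of $Y$ costs at most
\begin{equation}\label{eq:pay}
\E[P_XU_Y(P_X)]\le\frac{\E[P_X(U_X(P_X)+a)]}{1-\epsilon}\le\frac{1-2\epsilon}{2}B .
\end{equation}
The same holds for $X$. So the spending limit is never reached, and every seller receives an offer.

\paragraph{They are good on the opposite halves}
All sellers in $T$ accept. By~\eqref{eq:balance} and~\eqref{eq:own}, the total utility is
\begin{align}
W+\E[U_Y(P_X)]+\E[U_X(P_Y)]&\ge W+(1-\epsilon)(1-4\epsilon)(V-3a)-2a\nonumber\\
&\ge W+(1-5\epsilon)V-5a=(1-5\epsilon)(W+V).\label{eq:utility}
\end{align}
This completes the proof.
\end{proof}

\paragraph{Choice of parameters}
Take $\epsilon=(\theta\ln(1/\theta))^{1/3}$ and $k=\lceil2\epsilon^{-2}\ln(1/\epsilon)\rceil$. For small $\theta$ we have $\epsilon\le1/5$ and $\epsilon^3\ge\theta$, so
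\[
k+2\le3\epsilon^{-2}\ln(1/\epsilon)\le\epsilon^{-2}\ln(1/\theta)=\epsilon/\theta ,
\]
as required. Also $e^{-\epsilon^2k/2}\le\epsilon$. This proves Theorem~\ref{thm:main} for divisible items.

\subsection{Indivisible items}
The paper~\cite{RZ23} passes to indivisible items through a rounding procedure of~\cite{AGN18}. Here it is enough to draw the offers. We use the Chernoff bounds (see, e.g.,~\cite[Chapter~1]{DP09}): if $Z$ is a sum of independent variables in $[0,M]$ and $\mu\ge\E[Z]$, then
\[
\Pr[Z>(1+\epsilon)\mu]\le e^{-\epsilon^2\mu/(3M)}\qquad\text{and}\qquad\Pr\big[Z<(1-\epsilon)\E[Z]\big]\le e^{-\epsilon^2\E[Z]/(2M)} .
\]

\begin{theorem}\label{thm:indivisible}
If the items are indivisible and all costs are at most $\theta B$, then with probability at least $1-5e^{-\epsilon^2k/2}$ the utility of Mechanism~\ref{mech} is at least $(1-6\epsilon)\,\UNI(I,B)$.
\end{theorem}
\begin{proof}
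Fix a partition that satisfies~\eqref{eq:balance}, and run Step~4 without the spending limit. The payment to each half is a sum of independent variables in $[0,\theta B]$. By~\eqref{eq:pay}, its mean is at most $\mu=(1-2\epsilon)B/2$, and $\mu/(\theta B)\ge(1-2\epsilon)k/(2\epsilon)\ge3k/2$. So it exceeds the limit $(1-\epsilon)B/2\ge(1+\epsilon)\mu$ with probability at most $e^{-\epsilon^2k/2}$. If neither half exceeds the limit, this run coincides with the actual one.

The utility of this run is a sum of independent variables in $[0,W/k]$, counting $W$ as $k$ constants. Its mean is at least $W$, so it falls below $1-\epsilon$ times its mean with probability at most $e^{-\epsilon^2k/2}$. By~\eqref{eq:utility}, the mean is also at least $(1-5\epsilon)\,\UNI(I,B)$. A union bound with Lemma~\ref{lem:balance} finishes the proof.
\end{proof}

The argument for truthfulness and budget feasibility in Theorem~\ref{thm:divisible} covers both kinds of items. With the same parameters as above, Theorem~\ref{thm:main} is therefore proved in full.

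\section{Budget-smoothed analysis}\label{sec:smoothed}
This section is not needed for Theorem~\ref{thm:main}. Let $\mathcal D$ be a distribution over finitely many budgets, the smallest being $B_0>0$, and let $\mathcal I_\theta$ be the set of markets whose costs are all at most $\theta B_0$. Write $\OPT(I,B)$ for the fractional knapsack optimum, and $\mathcal R_{\mathcal M}(I,B)$ for the expected utility of a mechanism $\mathcal M$ divided by $\OPT(I,B)$. Define
\[
\rho(\mathcal D)=\inf_I\ \E_{B\sim\mathcal D}\left[\frac{\UNI(I,B)}{\OPT(I,B)}\right].
\]
By Theorem~\ref{thm:main}, our mechanism has expected ratio at least $(1-o(1))\rho(\mathcal D)$ on every market in $\mathcal I_\theta$ as $\theta\to0$. The next theorem shows that this is optimal, which is the optimality assertion of~\cite[Theorem~4.1]{RZ23}. The random market in the proof is taken from that paper, and averaging replaces its min-max analysis.

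\begin{theorem}
For every $\theta>0$ and every truthful-in-expectation, budget-feasible mechanism $\mathcal M$,
\[
\inf_{J\in\mathcal I_\theta}\E_{B\sim\mathcal D}[\mathcal R_{\mathcal M}(J,B)]\le\rho(\mathcal D).
\]
\end{theorem}
\begin{proof}
Fix a market $I$ and $\delta\in(0,1)$, and put $u=\sum_iu_i$. Form a random market $J$ with $m$ sellers of utility $u/m$. Independently, each seller has type $i$ with probability $u_i/u$, in which case its cost is $\gamma_iu/m$. For large $m$ we always have $J\in\mathcal I_\theta$.

Fix $B$. Let $f(\gamma)$ be the expected fraction that $\mathcal M$ buys from a uniformly chosen seller who reports cost $\gamma u/m$, when the other types are random. By Myerson's lemma, $f$ is nonincreasing. The types are independent and $Q_f$ is linear in $f$, so $\mathcal M$ has expected utility $\sum_iu_if(\gamma_i)$ on $J$ and expected payment at least $\sum_iu_iQ_f(\gamma_i)$. Hence its expected utility is at most $\UNI(I,B)$.

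For large $m$, with probability at least $1-\delta$, every type $i$ has total utility at least $(1-\delta)u_i$ in $J$. In that case $\OPT(J,B)\ge(1-\delta)\OPT(I,B)$. Moreover $\mathcal R_{\mathcal M}\le1$ always, because expected payments cover expected costs. Thus
\[
\E_J[\mathcal R_{\mathcal M}(J,B)]\le\frac{\UNI(I,B)}{(1-\delta)\OPT(I,B)}+\delta .
\]
Average over $B\sim\mathcal D$, and choose a realization of $J$ whose ratio is at most the mean. Then let $\delta\to0$ and take the infimum over $I$.
\end{proof}

\end{document}
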